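\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\QGS}{\mathrm{QGS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The exact $\VC_2$-dimension of the quadratic Green--Sanders example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confirming a conjecture of Terry and Wolf, Gladkova proved that the quadratic Green--Sanders example $\QGS(p,n)\subseteq\F_p^n$ has $\VC_2$-dimension at most $501$. She also proved a lower bound of $3$ and asked whether this is the exact value. We determine the dimension for every odd prime $p$ and all large $n$. It equals $3$ when $p\ge5$ and $n\ge30$, but it equals $4$ when $p=3$ and $n\ge84$. The upper bounds hold for all $n$ and for arbitrary quadratic polynomials. The proofs are elementary and use no computer calculation.
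\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a subset of an abelian group $G$. A \emph{pattern} is a matrix with entries in $\{0,1\}$. We say that $A$ \emph{shatters} the grid $(x_1,\dots,x_k;\,y_1,\dots,y_k)$ if for every $k\times k$ pattern $\phi$ there is $z\in G$ with
\[
x_i+y_j+z\in A\iff \phi_{ij}=1\qquad(i,j\in[k]).
\]
The \emph{$\VC_2$-dimension} $\VC_2(A)$ is the largest $k$ for which $A$ shatters such a grid.

Throughout, $p$ is an odd prime. For polynomials $Q_1,\dots,Q_m$ of degree at most $2$ on $\F_p^n$, put
\[
A(Q_1,\dots,Q_m)=\{x:\ Q_1(x)=\dots=Q_{t-1}(x)=0\text{ and }Q_t(x)=1\text{ for some }t\}.
\]
Let $M_1,\dots,M_n$ be symmetric $n\times n$ matrices over $\F_p$, every nontrivial linear combination of which is invertible. Such matrices exist for every $n$: use the forms $\operatorname{Tr}(\alpha xy)$ on $\F_{p^n}$, with $\alpha$ running over a basis. The \emph{quadratic Green--Sanders example} is
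\[
\QGS(p,n)=A(Q_1,\dots,Q_n),\qquad Q_t(x)=x^TM_tx .
\]

\subsection*{Previous results}
Terry and Wolf \cite{TW} introduced this set as a quadratic analogue of an example of Green and Sanders \cite{GS}. They showed that it fails the conclusion of their regularity lemma for $\mathrm{NFOP}_2$ sets, and conjectured that its $\VC_2$-dimension is bounded. Gladkova \cite{Gl} proved the conjecture by a bipartite Ramsey argument, obtaining
\[
\VC_2(\QGS(p,n))\le501\ \text{ for all }n,\qquad \VC_2(\QGS(p,n))\ge3\ \text{ for }n\ge31 .
\]
To our knowledge these are the best previously known bounds. The paper \cite{Gl} ends by asking whether the dimension is exactly $3$.

\subsection*{New results}
The answer is yes for $p\ge5$ and no for $p=3$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For all $n,m$ and all polynomials $Q_1,\dots,Q_m$ of degree at most $2$ on $\F_p^n$, the set $A(Q_1,\dots,Q_m)$ has $\VC_2$-dimension at most $3$ if $p\ge5$, and at most $4$ if $p=3$.
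\item[(b)] For every choice of the defining matrices,
\[
\VC_2(\QGS(p,n))=\begin{cases}3&\text{if }p\ge5\text{ and }n\ge30,\\ 4&\text{if }p=3\text{ and }n\ge84.\end{cases}
\]
\end{enumerate}
\end{theorem}

Both upper bounds are new, as is the lower bound $4$. The lower bound $3$ is Gladkova's, and we include a short proof for completeness. We have not optimised the thresholds on $n$.

We use two ideas from \cite{Gl}. The first is that a suitable $4\times4$ pattern forces $Q_1,Q_2,\dots$ to vanish on a grid for as long as the cross-terms vanish \cite[Proposition 3.4]{Gl}. The second is to prescribe values on a grid by choosing $z$ in an atom of a high-rank quadratic factor \cite[Section 4]{Gl}. The new ingredient, which replaces Ramsey theory, is a complete classification of the $4\times4$ matrices of cross-terms that are consistent with \emph{all} forcing patterns. There is exactly one nontrivial class, and it exists only for $p=3$.

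\section{Reduction to $4\times4$ matrices}

A \emph{line} of a matrix is a row or a column, and $E_{ij}$ denotes a matrix unit. A \emph{sum matrix} is a matrix over $\F_p$ of the form $(a_i+b_j)$. We write $\B$ for the space of sum matrices of the size under discussion. The \emph{rectangle values} of a matrix $\mu$ are the quantities $\mu_{ij}+\mu_{i'j'}-\mu_{ij'}-\mu_{i'j}$. They depend only on the coset $\mu+\B$, and they all vanish if and only if $\mu\in\B$. Two square matrices are \emph{equivalent} if they are related by permuting rows, permuting columns, transposing and adding sum matrices.

A matrix $N$ over $\F_p$ is \emph{compatible} with a pattern $\phi$ at the cell $(i,j)$ if
\[
N_{ij}\in\{0,1\}\ \text{ when }\phi_{ij}=1,\qquad N_{ij}\ne1\ \text{ when }\phi_{ij}=0 .
\]
It is compatible with $\phi$ if this holds at every cell.

\begin{definition}
A $4\times4$ pattern is \emph{rigid} if the only sum matrix compatible with it is $0$. A matrix $\mu\in\F_p^{4\times4}$ is \emph{admissible} if every rigid pattern is compatible with some element of $\mu+\B$.
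\end{definition}

Rigidity is invariant under row and column permutations and transposition, so admissibility is invariant under equivalence. Sum matrices are admissible. Put
\[
\mu_0=E_{11}+E_{21}\in\F_p^{4\times4}.
\]

\begin{theorem}\label{thm:class}
Rigid patterns exist for every odd prime $p$. If $p\ge5$, the only admissible matrices are the sum matrices. If $p=3$, the admissible matrices are exactly the sum matrices and the matrices equivalent to $\mu_0$.
\end{theorem}

We prove this in Sections \ref{sec:five} and \ref{sec:three}. First we deduce the upper bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
For each $t$ there is a bilinear form $\beta_t$ such that
\begin{equation}\label{eq:id}
Q_t(x+y+z)=\beta_t(x,y)+Q_t(x+z)+Q_t(y+z)-Q_t(z).
\end{equation}
Suppose that $A=A(Q_1,\dots,Q_m)$ shatters a $k\times k$ grid, where $k\ge4$. Put $\mu^t=(\beta_t(x_i,y_j))$ and $N^t(z)=(Q_t(x_i+y_j+z))$. By \eqref{eq:id}, $N^t(z)\in\mu^t+\B$ for every $z$.

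Fix any $4\times4$ subgrid and any rigid pattern $\phi$, and choose $z$ inducing $\phi$ on that subgrid. If $N^1(z),\dots,N^{t-1}(z)$ vanish on the subgrid, then $N^t(z)$ is compatible with $\phi$ there, by the definition of $A$. If also $\mu^t\in\B$, then rigidity forces $N^t(z)$ to vanish there.

If every $\mu^t$ were a sum matrix, then all $N^t(z)$ would vanish on the subgrid, giving $\phi=0$. But the zero pattern is not rigid, as it is compatible with the constant matrix $-1$. So there is a least $t$ with $\mu:=\mu^t\notin\B$. By the previous paragraph, \emph{every $4\times4$ submatrix of $\mu$ is admissible}.

For $p\ge5$ and $k=4$ this contradicts Theorem \ref{thm:class}.

Now let $p=3$ and $k=5$. Call a vector in $\F_3^4$ \emph{even} if each value occurs in it an even number of times. By Theorem \ref{thm:class}, in an admissible matrix either all differences of two columns are even, or all differences of two rows are even. Since $\mu$ has a nonzero rectangle value, some $4\times4$ submatrix is not a sum matrix. Passing to an equivalent matrix, we may assume that the top left $4\times4$ submatrix of $\mu$ is $\mu_0$. Column $1$ minus column $2$ is then $(1,1,0,0,\gamma)$ for some $\gamma$.

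Take the submatrix with columns $1,2,3,4$, and with rows $1,3,4,5$ if $\gamma=0$ and rows $1,2,3,5$ otherwise. The difference of its first two columns is not even. Neither is the difference $(1,0,0,0)$ of the rows numbered $1$ and $3$. So this submatrix is not admissible, a contradiction.
\end{proof}

\section{Admissible matrices for $p\ge5$}\label{sec:five}

In this section $p\ge5$, so that $2,3\notin\{0,\pm1\}$. We describe a $4\times4$ pattern by listing the supports $(S_1,S_2,S_3,S_4)$ of its columns, and we abbreviate $\{1,2,3\}$ to $123$, and so on.

Say that $a\in\F_p^4$ \emph{fits} a nonempty set $S\subseteq[4]$ if, after adding a suitable constant to all its coordinates, it is compatible with the column $1_S$. Explicitly, $a$ fits $S$ if and only if one of the following holds for some $t\in\F_p$:
\begin{itemize}
\item $a$ takes exactly the values $t,t+1$ on $S$, and does not take the upper value $t+1$ outside $S$;
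\item $a$ equals $t$ on $S$, and does not take both $t$ and $t+1$ outside $S$.
\end{itemize}
The coset $\mu+\B$ contains a matrix compatible with $(S_1,\dots,S_4)$ if and only if there is $a\in\F_p^4$ such that, for each $j$, the sum of $a$ and the $j$th column of $\mu$ fits $S_j$.

\begin{lemma}\label{lem:fit}
Up to an additive constant, the following hold.
\begin{enumerate}
\item[(a)] A vector fitting $123$ and $124$ is one of
\[
0,\ e_1,\ e_2,\ e_3,\ e_4,\ (1,1,0,0),\ u,\ -u,\qquad\text{where }u=(0,0,1,-1).
\]
\item[(b)] A vector fitting $12$, $23$ and $34$ is one of
\[
0,\ (0,0,1,2),\ (2,1,0,0),\ (0,1,2,3),\ (3,2,1,0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a_1\ne a_2$, normalise so that $\{a_1,a_2\}=\{0,1\}$. Each of $a_3,a_4$ lies in $\{0,1\}$ by one condition and differs from $1$ by the other. This gives $e_1$ or $e_2$. If $a_1=a_2=0$, then $a_3,a_4\in\{0,\pm1\}$, and the pairs $(a_3,a_4)=(1,1),(-1,0),(0,-1)$ are excluded. The other six pairs give the other six vectors.

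(b) The steps $a_{i+1}-a_i$ lie in $\{0,\pm1\}$, and we write them as $0,+,-$. The upper value of a nonzero step occurs only once in $a$. Hence two consecutive steps are never $({+}0)$, $(0{-})$ or $({-}{+})$, which leaves twelve sequences. In $({+}{+}{-})$, $({+}{-}{-})$ and $({-}0{+})$ an upper value is repeated. The sequences $(00{+})$ and $(0{+}{-})$ do not fit $12$, while $({+}{-}0)$ and $({-}00)$ do not fit $34$. The remaining five give the list.
\end{proof}

\begin{lemma}\label{lem:rigid}
The following patterns are rigid:
\[
L=(123,124,13,24),\qquad C=(12,23,34,14),\qquad C'=(12,23,34,124).
\]
\end{lemma}

Up to permutations, $L$ is a pattern used in \cite[Proposition 3.4]{Gl}.

\begin{proof}
None of $e_2,e_4,(1,1,0,0),-u$ fits $13$, and none of $e_1,e_3,u$ fits $24$. The nonzero vectors in Lemma \ref{lem:fit}(b) have $a_1-a_4\in\{\pm2,\pm3\}$, so they fit neither $14$ nor $124$. Thus, if $(a_i+b_j)$ is compatible with one of the three patterns, then $a$ is constant. A constant column compatible with a nonconstant pattern column is zero.
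\end{proof}

Suppose now that $\mu\notin\B$ is admissible. We reach a contradiction in four steps.

\subsection*{Step 1: $\mu$ is not equivalent to a matrix $\alpha E_{11}+\beta E_{22}$}
Otherwise we may assume that $\mu$ is supported on the cells $(3,1)$ and $(1,3)$. There are four patterns that agree with $C$ outside these cells, namely
\[
(12\text{ or }123,\ \ 23,\ \ 34\text{ or }134,\ \ 14).
\]
Up to row and column permutations they are $C,C',C',L$, so all four are rigid. As $\mu\ne0$, one of them, say $\phi$, is not compatible with $\mu$. Choose $N\in\B$ with $\mu+N$ compatible with $\phi$. Then $N$ is compatible with $\phi$ outside the two cells, so $N$ is compatible with one of the four patterns. Hence $N=0$, a contradiction.

\subsection*{Step 2: $\mu$ is not equivalent to $\mu_0$}
Otherwise we may assume that the columns of $\mu$ are $0,0,0,v$, where $v=(1,0,1,0)$. Apply admissibility to $C'$. By Lemma \ref{lem:fit}(b), one of
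\[
(1,0,1,0),\ (1,0,2,2),\ (3,1,1,0),\ (1,1,3,3),\ (4,2,2,0)
\]
fits $124$. But the first takes its upper value at position $3$, and each of the others has two entries differing by $2$ among positions $1,2,4$.

\subsection*{Step 3: some rectangle value of $\mu$ equals $2$}
The pattern $L$ contains a $2\times2$ block of ones, which permutations can move to any position. Hence
\begin{equation}\label{eq:rect}
\text{all rectangle values of $\mu$ lie in }\{0,\pm1,\pm2\}.
\end{equation}
The set of rectangle values is closed under negation. Suppose that it is contained in $\{0,\pm1\}$.

If two columns of $\mu$ differ by a constant, put them first. Add a sum matrix to make the first column zero. The entries of each column now have pairwise differences in $\{0,\pm1\}$. Since $p\ge5$, we can add a constant to column $j$ to make it the indicator of a proper subset $I_j$ of $[4]$. Two incomparable sets would give a rectangle value $2$, so the $I_j$ form a chain. Ordering the columns, their sizes are $(0,1,2,3)$, or $(0,0,r,s)$ with $0\le r\le s\le3$ and $s\ge1$.

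The cases $(r,s)=(0,1),(0,3)$ are equivalent to $\pm E_{11}$, and are excluded by Step 1. The cases $(r,s)=(0,2),(1,1),(3,3)$ are equivalent to $\mu_0$, and are excluded by Step 2.

If $r\in\{1,2\}$ and $s\in\{2,3\}$, we may take the columns of $\mu$ to be
\[
0,\quad 0,\quad v=(1,\varepsilon,0,0),\quad w=(1,1,\eta,0),\qquad \varepsilon,\eta\in\{0,1\}.
\]
Admissibility applied to $L$ gives a vector $a$ from Lemma \ref{lem:fit}(a) such that $a+v$ fits $13$ and $a+w$ fits $24$. But $a+v$ does not fit $13$ for $a=e_1,e_4,-u$, and $a+w$ does not fit $24$ for $a=0,e_2,e_3,(1,1,0,0),u$.

If the sizes are $(0,1,2,3)$, we may take the columns to be
\[
0,\quad(1,0,1,0),\quad(1,0,0,0),\quad(1,1,1,0).
\]
Again apply admissibility to $L$, and normalise the resulting vector so that $a_1=0$. Since $a$ fits $123$ and $(1,a_2,a_3+1,a_4)$ fits $124$, we have $a_2\in\{0,1\}$.
\begin{itemize}
\item If $a_2=0$, the second condition gives $a_4\in\{0,1\}$ and $a_3\ne0$. The first then gives $a=(0,0,1,0)$ or $(0,0,-1,1)$.
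\item If $a_2=1$, the first condition gives $a_3\in\{0,1\}$ and $a_4\ne1$. The second then gives $a=(0,1,1,0)$ or $(0,1,0,2)$.
\end{itemize}
For $a=(0,0,-1,1)$ and $a=(0,1,0,2)$, the vector $a+(1,0,0,0)$ does not fit $13$. For $a=(0,0,1,0)$ and $a=(0,1,1,0)$, the vector $a+(1,1,1,0)$ does not fit $24$. This completes Step 3.

\subsection*{Step 4: no rectangle value of $\mu$ equals $2$}
Take any rectangle with value $2$. Move it to the top left and add a sum matrix so that this block is the $2\times2$ identity matrix.

For $j=3,4$, say that column $j$ has \emph{type} $0$, $1$ or $2$ according as $d_j=\mu_{1j}-\mu_{2j}$ is $0$, $\pm1$ or $\pm2$. For $p=5$ this covers all cases. For $p\ge7$, applying \eqref{eq:rect} to the rectangle values $d_j\pm1$ gives $d_j\in\{0,\pm1\}$. So every column $j\ge3$ has a type, and type $2$ requires $p=5$.

Add a constant to column $j$ so that its top two entries are as in the table below. For each of the two patterns $(1,0)$ and $(0,1)$, consider the set of $b$ for which $(\mu_{1j}+b,\mu_{2j}+b)$ is compatible with that pattern. The table lists these two \emph{shift sets}, in some order.
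\[
\begin{array}{c|c|c}
\text{type}&\text{top entries}&\text{shift sets}\\ \hline
0&(0,0)&\{0\},\ \{0\}\\
1&(2,1)\text{ or }(1,2)&\{0\},\ \{-2,-1\}\\
2&(2,0)\text{ or }(0,2)&\{0,1\},\ \{-2,-1\}
\end{array}
\]
Define types, normalise, and define shift sets in the same way for rows $3$ and $4$, using their first two entries.

Let $J$ be the $2\times2$ matrix of ones. For any $2\times2$ permutation matrices $P,P',P''$, the pattern $\left(\begin{smallmatrix}J&P\\P'&P''\end{smallmatrix}\right)$ is a row and column permutation of $L$, so it is rigid. If $(\mu_{ij}+a_i+b_j)$ is compatible with it, then its top left block has entries in $\{0,1\}$ and rectangle value $2$. That block is therefore the identity, and we may take $a_1=a_2=b_1=b_2=0$. Since $P,P',P''$ can be chosen independently, we obtain the following.
\begin{quote}
$(*)$ Let $i,j\in\{3,4\}$, let $K$ be a shift set of row $i$, and let $K'$ be a shift set of column $j$. Then $\mu_{ij}+K+K'$ meets $\{0,1\}$ and is not equal to $\{1\}$.
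\end{quote}

If row $i$ and column $j$ both have type at most $1$, then $(*)$ gives $\mu_{ij}=0$. If exactly one of them has type $2$, then $(*)$ gives $\mu_{ij}\in\{-1,0,1\}\cap\{1,2,3\}=\{1\}$.

It follows that type $1$ cannot occur. A line of type $1$ crossing a line of type at most $1$ would give the set $\{-2,-1\}$ in $(*)$. If it crossed a line of type $2$, it would give $1+\{-2,-1\}+\{-2,-1\}=\{-3,-2,-1\}$. Neither set meets $\{0,1\}$. As the rectangle was arbitrary, we have shown:
\begin{enumerate}
\item[(i)] In a difference of two rows, or of two columns, of $\mu$, if two entries differ by $\pm2$ then neither of these two values is repeated.
\item[(ii)] In the normalisation associated with any rectangle of value $2$, a line of type $0$ has entry $0$ where it crosses a line of type $0$, and entry $1$ where it crosses a line of type $2$.
\end{enumerate}

If all four outer lines have type $0$, then $\mu=E_{11}+E_{22}$, contrary to Step 1. So $p=5$ and, transposing if necessary, some column has type $2$. The difference $(1,-1,d_3,d_4)$ of the first two rows then has four distinct entries. Indeed, $d_j\ne\pm1$, and $d_3=d_4=\pm2$ contradicts (i), because $2-(-1)=-2$ in $\F_5$. Every four-element subset of $\F_5$ is a translate of $\{1,-1,0,2\}$. After reordering the columns and normalising afresh, we may therefore assume that the first two rows are
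\[
(1,0,0,2)\quad\text{and}\quad(0,1,0,0).
\]
Now column $3$ has type $0$ and column $4$ has type $2$.

Suppose that a row $i\in\{3,4\}$ has type $0$. By (ii) it equals $(0,0,0,1)$. Rows $2,i$ and columns $2,4$ form another identity block, relative to which columns $1$ and $3$ both have type $0$ and are already normalised. By (ii) for this block, $\mu_{11}=\mu_{13}$, which is false.

So rows $3$ and $4$ both have type $2$, and by (ii) each begins with $(2,0,1)$ or $(0,2,1)$. If they begin in the same way, then column $1$ minus column $2$ is $(1,-1,2,2)$ or $(1,-1,-2,-2)$. Otherwise column $1$ minus column $3$ is $(1,0,1,-1)$ or $(1,0,-1,1)$. Each possibility contradicts (i).

This proves Theorem \ref{thm:class} for $p\ge5$.

\section{Admissible matrices for $p=3$}\label{sec:three}

In this section $\F_3=\{0,\pm1\}$. To a pattern $\phi$ associate the sign matrix $\sigma$ with $\sigma_{ij}=1$ if $\phi_{ij}=1$, and $\sigma_{ij}=-1$ otherwise. Then
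\begin{equation}\label{eq:sign}
N\text{ is compatible with }\phi\text{ at }(i,j)\iff N_{ij}+\sigma_{ij}\ne0 .
\end{equation}
So we must count the nowhere-zero matrices in each coset of $\B$.

\subsection{Coordinates on the quotient}
Put
\[
H=\begin{pmatrix}1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},\qquad \widehat F=HFH^T\quad(F\in\F_3^{4\times4}).
\]
Since $HH^T=I$, the map $H$ is onto, and its kernel consists of the constant vectors. The map $F\mapsto\widehat F$ is onto $\F_3^{3\times3}$ and kills the $7$-dimensional space $\B$, so its kernel is $\B$. For $T\in\F_3^{3\times3}$, let $\nu(T)$ be the number of nowhere-zero matrices $F$ with $\widehat F=T$.

The columns of $H$ are the four sign vectors with product $1$. Their $24$ permutations are induced by the $24$ signed permutation matrices with an even number of minus signs. Together with negation, these generate all signed permutations. Consequently $\nu$ is invariant under signed permutations of rows, signed permutations of columns, and transposition. We call these operations \emph{symmetries}.

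By \eqref{eq:sign}, exactly $\nu(\widehat\mu+\widehat\sigma)$ elements of $\mu+\B$ are compatible with $\phi$. In particular, $\phi$ is rigid if and only if $\nu(\widehat\sigma)=1$, and every matrix with $\nu=1$ arises from a rigid pattern in this way. Writing $R=-\widehat\sigma$ and $U=-\widehat\mu-\widehat\sigma$, we obtain
\begin{equation}\label{eq:crit}
\begin{gathered}
\mu\text{ is not admissible if and only if}\\
\widehat\mu+U=R\ \text{ for some }U,R\text{ with }\nu(U)=0,\ \nu(R)=1 .
\end{gathered}
\end{equation}

\subsection{The matrices with $\nu\le1$}
A \emph{hook} is a set of three cells of a $2\times2$ submatrix. A $2\times2$ submatrix is \emph{odd} if the product of its four entries is $-1$. The block \emph{opposite} a cell of a $3\times3$ matrix is obtained by deleting the row and column of that cell. Consider the following kinds of $3\times3$ matrix.
\begin{itemize}
\item[(U1)] The support is a hook.
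\item[(U2)] There is exactly one zero in each line, and the six nonzero entries have product $-1$.
\item[(R1)] The support is an odd $2\times2$ block.
\item[(R2)] The support consists of a cell and a hook in the block opposite it.
\item[(R3)] There is exactly one zero, and the block opposite it is odd.
\item[(R4)] There are exactly two zeros, and they lie in a common line.
\end{itemize}

\begin{lemma}\label{lem:nu}
We have $\nu(T)=0$ if and only if $T$ is of kind \textup{U1} or \textup{U2}. If $\nu(T)=1$, then $T$ is of one of the kinds \textup{R1--R4}. Every matrix of kind \textup{R1}, \textup{R2} or \textup{R3} has $\nu=1$.
\end{lemma}

\begin{proof}
Each of U1, U2, R1, R2, R3 is a single orbit under symmetries. For the first four, view the support as a bipartite graph. It is either a forest, on which all signings are related by sign changes of lines, or a cycle, on which the product of the signs is the only invariant. A matrix of kind R3 can be brought to the form
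\[
\begin{pmatrix}0&1&1\\1&a&b\\1&c&d\end{pmatrix},\qquad abcd=-1 .
\]
Negating rows $2,3$ and column $1$ negates $(a,b,c,d)$, so we may assume that exactly one of these entries is $-1$. Permutations move it to the position of $d$. It therefore suffices to list, up to symmetry, all matrices with $\nu\le1$.

Let $T=\widehat F$, and let $f_1,\dots,f_4\in\F_3^3$ be the columns of $HF$. The columns of $T$ are
\begin{equation}\label{eq:cols}
f_1+f_2-f_3-f_4,\qquad f_1-f_2+f_3-f_4,\qquad f_1-f_2-f_3+f_4 .
\end{equation}
A vector $v\in\F_3^4$ taking exactly $s$ values has $3-s$ nowhere-zero translates by constant vectors. Modulo constants, $v$ is $0$, $\pm e_i$, $e_i+e_j$ or $e_i-e_j$ with $i\ne j$. In these four cases $Hv$ has Hamming weight $0,3,1,2$, and $3-s$ is $2,1,1,0$, respectively. Summing over row shifts modulo constants gives
\[
\nu(T)=\sum_{q\in\F_3^3}\ \prod_{j=1}^4 g\bigl(\operatorname{dist}(q,f_j)\bigr),\qquad g(0)=2,\quad g(1)=g(3)=1,\quad g(2)=0,
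\]
where $\operatorname{dist}$ is Hamming distance.

Say that $f$ \emph{covers} $q$ if $\operatorname{dist}(f,q)=2$. Then $\nu(T)=0$ if and only if the $f_j$ cover all points. Also $\nu(T)=1$ if and only if exactly one point is uncovered and it is none of the $f_j$. We may reorder the $f_j$, translate them, and apply signed coordinate permutations, as these operations change $T$ only by symmetries. Assume that $\nu(T)\le1$.

\smallskip
\emph{Case I: two of the $f_j$ are at distance $1$.} Normalise so that $f_1=(1,0,0)$ and $f_2=(-1,0,0)$. These leave seven points uncovered: the three \emph{axis points} $(t,0,0)$ and the four \emph{corners} $(0,y,z)$ with $y,z=\pm1$.

The points $f_3,f_4$ must cover $f_1$ and $f_2$. Suppose that one of them, say $f_3$, is an axis point. It covers no axis point, so $f_4$ covers $f_1$ and $f_2$, and up to symmetry $f_4=(0,1,0)$. The origin is then uncovered. Moreover, either $f_3$ is the origin or two corners are also uncovered. So $\nu(T)\ge2$, a contradiction.

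Up to sign changes and interchange of the last two coordinates, there are four types of point off the axis.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{point}&\text{axis points covered}&\text{corners covered}\\ \hline
\mathsf A&(0,1,0)&t=\pm1&\text{the two with }y=-1\\
\mathsf B&(1,1,0)&t=0,-1&\text{the two with }y=1\\
\mathsf C&(1,1,1)&t=1&\text{the two with }y=-z\\
\mathsf D&(0,1,1)&t=0&(y,z)=(-1,-1)
\end{array}
\]
To cover both $t=1$ and $t=-1$, the pair $f_3,f_4$ must contain a point of type $\mathsf A$, or be of types $\mathsf{BB}$ or $\mathsf{CC}$ with opposite first coordinates, or be of types $\mathsf{BC}$ with equal first coordinates.

The pairs $\mathsf{AA}$, $\mathsf{AC}$ and $\mathsf{CC}$ miss the origin, so they must cover all four corners. This is impossible for $\mathsf{AC}$. The other pairs cover the whole axis, and must cover at least three corners. Up to symmetry this leaves the following nine configurations. The columns of $T$ are computed from \eqref{eq:cols}.
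{\small
\[
\begin{array}{c|c|c|l|c|c}
&f_3&f_4&\text{columns of }T&\nu&\text{kind}\\ \hline
\mathsf{AB}&(0,1,0)&(1,1,0)&(-1,1,0),\ (1,0,0),\ (0,0,0)&0&\text{U1}\\
\mathsf{BB}&(1,1,0)&(-1,-1,0)&(0,0,0),\ (1,-1,0),\ (0,1,0)&0&\text{U1}\\
\mathsf{AA}&(0,1,0)&(0,-1,0)&(0,0,0),\ (-1,-1,0),\ (-1,1,0)&1&\text{R1}\\
\mathsf{CC}&(1,1,1)&(-1,1,-1)&(0,1,0),\ (1,0,-1),\ (0,0,1)&1&\text{R2}\\
\mathsf{AB}&(0,1,0)&(1,0,1)&(-1,-1,-1),\ (1,1,-1),\ (0,-1,1)&1&\text{R3}\\
\mathsf{BC}&(1,1,0)&(1,-1,1)&(1,0,-1),\ (-1,-1,-1),\ (-1,1,1)&1&\text{R3}\\
\mathsf{AD}&(0,1,0)&(0,-1,1)&(0,0,-1),\ (-1,-1,-1),\ (-1,1,1)&1&\text{R4}\\
\mathsf{BB}&(1,1,0)&(-1,0,1)&(0,-1,-1),\ (1,1,-1),\ (0,-1,1)&1&\text{R4}\\
\mathsf{BC}&(1,1,0)&(1,1,1)&(1,1,-1),\ (-1,0,-1),\ (-1,0,1)&1&\text{R4}
\end{array}
\]}

\emph{Case II: no two of the $f_j$ are at distance $1$.} Since $f_1$ is covered, two of them are at distance $2$. Normalise so that $f_1=(1,1,0)$ and $f_2=(-1,-1,0)$. These leave eight points uncovered, namely $\pm(1,-1,0)$ and $(t,t,\pm1)$ for $t\in\F_3$. The next table lists all points at distance at least $2$ from both $f_1$ and $f_2$, together with those of the eight points that they cover. Here $s,\varepsilon=\pm1$.
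\[
\begin{array}{c|l}
(0,0,0)&\pm(1,-1,0)\\
(0,0,\varepsilon)&(1,1,\varepsilon),\ (-1,-1,\varepsilon)\\
(s,-s,\varepsilon)&(0,0,\varepsilon),\ (1,1,-\varepsilon),\ (-1,-1,-\varepsilon)\\
(s,0,\varepsilon)&(s,-s,0),\ (-s,-s,\varepsilon),\ (0,0,-\varepsilon),\ (s,s,-\varepsilon)\\
(0,s,\varepsilon)&(-s,s,0),\ (-s,-s,\varepsilon),\ (0,0,-\varepsilon),\ (s,s,-\varepsilon)
\end{array}
\]
Together $f_3$ and $f_4$ cover at least seven of the eight points, so one of them covers four. By symmetry, let $f_3=(1,0,1)$. Then $f_4$ covers at least three of
\[
(-1,1,0),\quad(0,0,1),\quad(1,1,1),\quad(-1,-1,-1).
\]
By the table, $f_4$ is $(1,0,-1)$, $(-1,0,1)$ or $(0,1,-1)$. The first two are at distance $1$ from $f_3$. The third covers all four points, so $\nu(T)=0$. The columns of $T$ are then $(-1,-1,0)$, $(0,1,-1)$, $(1,0,1)$, and $T$ is of kind U2.
\end{proof}

In particular, rigid patterns exist for $p=3$.

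\subsection{Completion of the classification}
Call a $3\times3$ matrix a \emph{full line} if its support is exactly one line. Full lines form a single orbit under symmetries, and $\widehat{\mu_0}$ is a full line supported on row $1$. Also $-\mu_0$ is equivalent to $\mu_0$. Hence $\mu$ is equivalent to $\mu_0$ if and only if $\widehat\mu$ is a full line. By \eqref{eq:crit}, the next two lemmas complete the proof of Theorem \ref{thm:class}.

\begin{lemma}
If $T$ is a full line and $\nu(U)=0$, then $\nu(T+U)\ne1$.
\end{lemma}

\begin{proof}
We may assume that $T$ is supported on row $1$. We check that $T+U$ is of none of the kinds R1--R4.

Let $U$ be of kind U2. Then $T+U$ has zeros in rows $2$ and $3$, in different columns, which excludes R3 and R4. It has at least five nonzero entries, which excludes R1 and R2.

Let $U$ be of kind U1. Then $T+U$ has at most six nonzero entries, which excludes R3 and R4. If the hook misses row $1$, there are exactly six, which excludes R1 and R2. If the hook meets row $1$, then $T+U$ has a zero row, which excludes R2. The column missed by the hook has exactly one nonzero entry, which excludes R1.
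\end{proof}

\begin{lemma}
If $T\ne0$ is not a full line, then there is $U$ of kind \textup{U1} or \textup{U2} such that $T+U$ is of kind \textup{R1}, \textup{R2} or \textup{R3}.
\end{lemma}

\begin{proof}
We work up to symmetry and write $ij$ for the cell $(i,j)$. Adding a matrix of kind U1 means choosing a hook and replacing each of its three entries by any different value. We call this a \emph{move}. A \emph{filling move} negates the nonzero entries of the hook and gives its zero entries arbitrary nonzero values. Let $Z$ be the set of zero cells of $T$.

\smallskip
(1) \emph{$Z$ is empty.} Use the hook $\{11,12,21\}$ or $\{11,12,22\}$, making the entry $11$ zero and negating the other two. The two choices give opposite products on the block opposite $11$, so one gives R3.

(2) \emph{$Z$ consists of one or two cells of a line.} Assume that $\{11\}\subseteq Z\subseteq\{11,12\}$. Filling moves on $\{12,13,22\}$ and on $\{12,22,23\}$ give opposite products on the block opposite $11$, so one gives R3.

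(3) \emph{$Z$ is a line,} say row $1$. Two of the three columns are proportional, say columns $2$ and $3$. A filling move on $\{12,13,22\}$ gives R3.

(4) \emph{Either $|Z|\in\{2,3\}$ and $Z$ is not contained in a line, or $|Z|=4$ and $Z$ contains a hook.} We claim that there are $c\in Z$ and a hook $K\supseteq Z\setminus\{c\}$ such that $c\notin K$ and the block opposite $c$ meets $Z$.

In the first situation, take $c$ to be one of two zero cells not in a common line. The hook exists because any two cells lie in at least two hooks. In the second situation, take $K\subset Z$ and let $c$ be the fourth cell. A hook avoiding $c$ cannot lie in the union of the row and the column of $c$. This proves the claim.

A filling move on $K$ now leaves $c$ as the only zero. We have a free choice of sign in the block opposite $c$, so we obtain R3.

(5) \emph{$|Z|=4$ and $Z$ contains no hook.} As a subgraph of $K_{3,3}$, the set $Z$ is a disjoint union of stars, so we may assume that $Z=\{12,13,21,31\}$. Making the entry $22$ zero and negating the entries $23$ and $32$ gives R2.

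(6) \emph{The support of $T$ has at most four cells.} Up to symmetry there are $1,2,4,5$ supports of sizes $1,2,3,4$, respectively. One of them is a line, which is excluded. For the following eight, a move on the indicated hook produces the support $\{11,12,21,33\}$, and hence R2.
\[
\begin{array}{l|l}
\text{support}&\text{hook}\\ \hline
\{33\},\ \{11,33\},\ \{11,12,33\},\ \{12,21,33\},\ \{11,12,21,33\}&\{11,12,21\}\\
\{11,12,21,23\},\ \{11,12,23,33\}&\{21,23,33\}\\
\{11,12,13,21\}&\{12,13,33\}
\end{array}
\]
The remaining supports are $\{11,12\}$, $\{11,12,21\}$ and $\{11,12,21,22\}$. A suitable filling move on $\{12,21,22\}$ gives R1, unless $T$ is itself of kind R1. In that last case, take $U$ of kind U2 with zero diagonal and with $U_{12}=T_{12}$ and $U_{21}=T_{21}$. The only zero of $T+U$ is $33$. Two entries of the block opposite $33$ have been negated, so this block is still odd, and $T+U$ is of kind R3.
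\end{proof}

\section{The lower bounds}

We first show that cross-terms and values on a grid can be prescribed freely, subject only to \eqref{eq:id}. Let $Q_t(x)=x^TM_tx$ be the forms defining $\QGS(p,n)$, so that $\beta_t(x,y)=2x^TM_ty$.

\begin{lemma}\label{lem:real}
Let $k\ge2$, $d\ge1$ and $n\ge(4k-2)d$, and let $\mu^1,\dots,\mu^d\in\F_p^{k\times k}$. There are $x_1,\dots,x_k,y_1,\dots,y_k\in\F_p^n$ with the following property. For any matrices $N^t\in\mu^t+\B$ $(t\le d)$, there is $z\in\F_p^n$ such that $Q_t(x_i+y_j+z)=N^t_{ij}$ for all $i,j\le k$ and $t\le d$.
\end{lemma}

\begin{proof}
Put $r=k-1$. Adding sum matrices, assume that each $\mu^t$ vanishes on its last row and column. Set $x_k=y_k=0$. We choose $x_1,\dots,x_r,y_1,\dots,y_r$ in this order, so that the $2rd$ vectors $M_tx_i$ and $M_ty_j$ $(t\le d$ and $i,j\le r)$ are linearly independent and $\beta_t(x_i,y_j)=\mu^t_{ij}$.

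At a given step, let $W$ be the span of the images under $M_1,\dots,M_d$ of the vectors already chosen. A new vector $v$ preserves independence unless $Mv\in W$ for some nontrivial combination $M$ of $M_1,\dots,M_d$. Each such $M$ is invertible, so fewer than $p^d|W|\le p^{2rd}$ vectors are excluded. The conditions on the $\beta_t$ impose at most $rd$ independent linear equations on $v$, which have at least $p^{n-rd}\ge p^{2rd}$ solutions. So the choice is always possible.

By \eqref{eq:id}, the matrix $(Q_t(x_i+y_j+z))$ lies in $\mu^t+\B$. It therefore equals $N^t$ as soon as the two agree on the last row and column. This amounts to the $d$ equations $Q_t(z)=N^t_{kk}$, together with the $2rd$ independent linear equations
\[
\beta_t(x_i,z)=N^t_{ik}-N^t_{kk}-Q_t(x_i),\qquad \beta_t(y_j,z)=N^t_{kj}-N^t_{kk}-Q_t(y_j).
\]
The linear equations define an affine subspace $V$ of codimension $2rd$. On $V$, every nontrivial combination of $Q_1,\dots,Q_d$ has quadratic part of rank at least $n-4rd\ge2d$. Its normalised Gauss sum over $V$ thus has absolute value at most $p^{-d}$. By orthogonality of characters, the proportion of $z\in V$ satisfying the $d$ quadratic equations is at least $p^{-d}\bigl(1-(p^d-1)p^{-d}\bigr)>0$.
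\end{proof}

Given a pattern $\phi$, we now choose matrices $N^1,N^2,\dots$ in turn. A cell is \emph{undecided} if all matrices chosen so far vanish there. Each new matrix must be compatible with $\phi$ at the undecided cells, and is unconstrained elsewhere. If no cell is undecided after $d$ steps, we say that $N^1,\dots,N^d$ \emph{realise} $\phi$. In that case, the first nonzero value at a cell is $1$ exactly when $\phi$ is $1$ there. Lemma \ref{lem:real} gives the following.
\begin{quote}
$(**)$ Fix $\mu^1,\dots,\mu^d$. If every $k\times k$ pattern is realised by some matrices $N^t\in\mu^t+\B$ $(t\le d)$, then $\VC_2(\QGS(p,n))\ge k$ for all $n\ge(4k-2)d$.
\end{quote}

\begin{lemma}\label{lem:threerows}
Every $3\times3$ pattern is realised by three sum matrices. If $p=3$, the same holds for every pattern with three rows.
\end{lemma}

\begin{proof}
Let $N^1$ be $1$ on the all-one columns of the pattern, $-1$ on the all-zero columns, and $0$ elsewhere. The columns of $N^2$ will be translates of $(0,1,2)$ by constants:
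\begin{itemize}
\item $(0,1,2)$ is compatible with the supports $\{2\}$ and $\{1,2\}$;
\item $(-1,0,1)$ is compatible with $\{3\}$ and $\{2,3\}$;
\item $(1,2,3)$ is compatible with $\{1\}$, and also with $\{1,3\}$ if $p=3$.
\end{itemize}
So we can choose $N^2$ if $p=3$. After permuting rows, we can also do so whenever some two-element set is not a column support. Each column then has at most one undecided cell, and a matrix $N^3$ with constant columns $\pm1$ finishes.

The only remaining $3\times3$ pattern, up to permutations, has zeros exactly on the diagonal. It is realised by $N^t_{ij}=1_{i=t}+1_{j=t}$ for $t=1,2,3$.
\end{proof}

By $(**)$ with $k=d=3$, we get $\VC_2(\QGS(p,n))\ge3$ for $n\ge30$. Together with part (a), this proves Theorem \ref{thm:main}(b) for $p\ge5$.

\begin{lemma}\label{lem:finish}
Let $p=3$ and let $\phi$ be a $4\times4$ pattern. Suppose that some line contains at most two undecided cells. Then:
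\begin{enumerate}
\item[(a)] every coset $\mu+\B$ contains a matrix compatible with $\phi$ at all undecided cells;
\item[(b)] four further sum matrices suffice to complete a realisation of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, let the line be row $4$. Consider a matrix $(\mu_{ij}+a_i+b_j)$ in which $a_1,a_2,a_3$ and all $b_j$ have been chosen. By \eqref{eq:sign}, each undecided cell of row $4$ excludes one value of $a_4$. So we can always choose $a_4$ to obtain compatibility in row $4$.

(a) For each $j$, exactly $6$ of the $27$ triples $(a_1,a_2,a_3)$ make the three values $a_i+\mu_{ij}+\sigma_{ij}$ $(i\le3)$ distinct. As $4\cdot6<27$, some triple does this for no $j$. For that triple, choose each $b_j$ so that $a_i+b_j+\mu_{ij}+\sigma_{ij}\ne0$ for $i\le3$. Then choose $a_4$.

(b) Apply Lemma \ref{lem:threerows} to the first three rows, extending each of the three matrices to row $4$ as above. Only cells of row $4$ can remain undecided, and a fourth matrix with constant columns $\pm1$ finishes.
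\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) for $p=3$]
We apply $(**)$ with $k=4$, $d=6$ and
\[
(\mu^1,\dots,\mu^6)=(0,\mu_0,0,0,0,0).
\]

First observe that every nonzero $N\in\B\cup(\mu_0+\B)$ has a line with at least two nonzero entries. Suppose not. Any two of the columns $2,3,4$ differ by a constant and have a common zero. So these three columns are equal, and hence zero. The first column is then a nonzero constant vector or a translate of $(1,1,0,0)$ by a constant. In either case it has at least two nonzero entries, a contradiction.

Let $\phi$ be any $4\times4$ pattern. If $\phi$ is not rigid, let $N^1$ be a nonzero sum matrix compatible with it. Some line now has at most two undecided cells, so Lemma \ref{lem:finish}(a) provides $N^2\in\mu_0+\B$. If $\phi$ is rigid, let $N^1=0$. By Theorem \ref{thm:class} the matrix $\mu_0$ is admissible, so there is $N^2\in\mu_0+\B$ compatible with $\phi$, and $N^2\ne0$ because $\mu_0\notin\B$.

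In both cases, some line has at most two undecided cells after two steps. Lemma \ref{lem:finish}(b) provides $N^3,\dots,N^6\in\B$ completing the realisation of $\phi$. Thus $\VC_2(\QGS(3,n))\ge4$ for $n\ge14\cdot6=84$, and Theorem \ref{thm:main}(a) gives equality.
\end{proof}

\end{document}
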